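\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\newtheorem*{TD}{Theorem D}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\WC}{\mathcal{WC}}
\newcommand{\byp}{\rightsquigarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Strong Howe Duality of Type P}
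\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davidson, Kujawa, and Muth showed that the Lie superalgebras $\fp(m)$ and $\fp(n)$ have mutually centralizing actions on a symmetric superalgebra. We determine the structure of this non-semisimple module for all $m,n\geq1$. It is multiplicity free, and we find its composition factors and all of its submodules. It has exactly $\min(m,n)+1$ indecomposable summands, and its socle and top each define an explicit Howe correspondence. We also prove multiplicity one, the decomposition, and the existence of the correspondence for Fock spaces with mixed polarization.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $V_n=\C^{n|n}$ be the natural module for the periplectic Lie superalgebra $\fp(n)$, and put $\cA=\cA_{m,n}=S(\C^m\otimes V_n)$. Davidson, Kujawa, and Muth \cite{DKM} constructed an action of $\fp(m)$ on $\cA$. They proved that each of $U(\fp(m))$ and $U(\fp(n))$ maps onto the centralizer of the other in the algebra of polynomial differential operators.

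When a dual pair acts semisimply, such a double centralizer theorem yields a multiplicity-free decomposition and a bijection between simple modules \cite{Howe1}. In type $P$ neither action is semisimple, and the description of the indecomposable summands of $\cA$ was left as a problem in \cite[Section 1.3]{DKM}. This paper solves that problem and determines every submodule of $\cA$. As a consequence the duality holds in the strong form of \cite{Howe2}: passing to simple quotients, or to simple submodules, gives a bijection between the simple modules which occur for the two Lie superalgebras.

\subsection{Main Results}\label{SS:main}
For integers $\nu_1\geq\dots\geq\nu_n$ let $L_n(\nu)$ be the simple $\fp(n)$-module whose component of lowest degree is the simple $\gl(n)$-module of highest weight $\nu$. If $\lambda$ and $\mu$ are partitions with at most $m$ and $n$ parts, respectively, set
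\[
L(\lambda,\mu)=L_m(\lambda_1-n,\dots,\lambda_m-n)^*\boxtimes L_n(\mu_1-m,\dots,\mu_n-m).
\]

A \emph{cup diagram} is drawn in a horizontal strip whose top edge is the number line. It consists of finitely many cups joining pairs of integers, and a ray from each remaining integer to the bottom edge, all without crossings. It is determined by the right ends of its cups. Let $d_n(\mu)$ be the cup diagram with right ends $\mu_i+n+1-i$ for $1\leq i\leq n$.

Place the mirror image of $d_m(\lambda)$ on top of $d_n(\mu)$, and keep only what lies to the right of the vertical line through $\frac12$, which we call the \emph{wall}. This picture has three sides: the top, the bottom, and the wall. Call $(\lambda,\mu)$ \emph{admissible} if every component of the picture is an arc joining two different sides.

\begin{TA}
For all $m,n\geq1$ the $\fp(m)\oplus\fp(n)$-module $\cA$ is a union of submodules of finite length and is multiplicity free. Its composition factors are the modules $L(\lambda,\mu)$ with $(\lambda,\mu)$ admissible.
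\end{TA}

For distinct cup diagrams $a,b$ with $n$ cups, write $a\byp b$ if a drawing of $a$ becomes a drawing of $b$ after the following change inside a disc:
\begin{equation}\label{E:bypass}
\begin{tikzpicture}[baseline=-0.5ex,scale=0.7]
\draw[dotted] (0,0) circle (1);
\draw[thick] (150:1) to[bend left=40] (210:1);
\draw[thick] (90:1) -- (270:1);
\draw[thick] (30:1) to[bend right=40] (330:1);
\foreach \x/\y in {150/1,90/2,30/3,330/4,270/5,210/6}{\node at (\x:1.3) {$\scriptstyle\y$};}
\end{tikzpicture}
\quad\byp\quad
\begin{tikzpicture}[baseline=-0.5ex,scale=0.7]
\draw[dotted] (0,0) circle (1);
\draw[thick] (150:1) -- (330:1);
\draw[thick] (90:1) to[bend right=40] (30:1);
\draw[thick] (270:1) to[bend right=40] (210:1);
\foreach \x/\y in {150/1,90/2,30/3,330/4,270/5,210/6}{\node at (\x:1.3) {$\scriptstyle\y$};}
\end{tikzpicture}
\end{equation}
That is, with the six points numbered clockwise, the segments $16,25,34$ are replaced by $14,23,56$. This move is called a \emph{bypass}.

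\begin{TB}
Taking composition factors is an inclusion-preserving bijection from the submodules of $\cA$ to the sets of admissible pairs which are closed under the following moves between admissible pairs:
\[
(\lambda,\mu)\to(\lambda,\mu')\ \text{ if } d_n(\mu)\byp d_n(\mu'),
\qquad
(\lambda,\mu)\to(\lambda',\mu)\ \text{ if } d_m(\lambda')\byp d_m(\lambda).
\]
\end{TB}

For each splitting $m=p+q$ the same dual pair acts on the Fock space
\[
\cA_{p|q}=S(V_n)^{\otimes p}\otimes S(V_n^*)^{\otimes q},
\]
and $\cA_{m|0}=\cA$. The submodules of $\cA_{p|q}$ are found in Proposition~\ref{P:lattice}, and the next two theorems hold for all of these spaces.

\begin{TC}
For all $m=p+q\geq1$ and $n\geq1$ the module $\cA_{p|q}$ is multiplicity free and is, in a unique way, the direct sum of $\min(m,n)+1$ indecomposable submodules. These are its nonzero components in the blocks of $\fp(n)$, and $\End_{\fp(m)\oplus\fp(n)}(\cA_{p|q})\cong\C^{\min(m,n)+1}$.
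\end{TC}

\begin{TD}
Let $L$ be a simple $\fp(n)$-module and $L'$ a simple $\fp(m)$-module.
\begin{enumerate}
\item If $\Hom_{\fp(n)}(L,\cA_{p|q})$ is nonzero, then it has simple socle and length at most $n+1$. If $\Hom_{\fp(m)}(L',\cA_{p|q})$ is nonzero, then it has simple socle and finite dimension.
\item The pairs $(L',L)$ for which $L'\boxtimes L$ is a submodule of $\cA_{p|q}$ form the graph of a bijection between the modules $L'$ and $L$ which occur in them.
\item The same is true of the pairs for which $L'\boxtimes L$ is a quotient of $\cA_{p|q}$.
\end{enumerate}
\end{TD}

For $\cA$ both bijections are computed in Theorem~\ref{T:explicit}. The bound $n+1$ is attained (Example~\ref{X:invariants}).

The double centralizer theorem is an input to the proofs. It shows that the submodules of $\cA_{p|q}$ are the $\fp(n)$-submodules which are stable under all endomorphisms. The main new step is Theorem~\ref{T:translate}, which uses bypasses to describe the submodules of any iterated translate of a simple $\fp(n)$-module. The symmetry between $m$ and $n$ lets us apply it on both sides.

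\subsection{Earlier Work}
Merino and Salmasian \cite{MS} proved a double commutant theorem for reductive dual pairs in orthosymplectic supergroups. They obtained a Howe correspondence when one member is $\mathrm{SpO}(2n|1)$, whose finite-dimensional modules are semisimple; see also \cite{LM}. To our knowledge, the composition factors, summands, and correspondence for $(\fp(m),\fp(n))$ have not been determined before.

We rely on the translation functors of \cite{BDE}. Cup diagrams for $\fp(n)$ appear in \cite{ES2}. Nehme \cite{Ne} used them to present the category of finite-dimensional modules by a Khovanov-type algebra, to describe translates of simple and projective modules, and to compute $\operatorname{Ext}^1$. The indecomposable summands of the tensor powers of $V_n$, and their tops, were found by Coulembier and Ehrig \cite{CE}; see also \cite[Appendix A]{ES1}. Lemma~\ref{L:proj}, Theorem~\ref{T:translate}(1), and Section~\ref{S:tensor} are essentially contained in these papers, and are proved here in the form and normalization we need. The role of $2$-cores in Theorem~C parallels the block classification for periplectic Brauer algebras \cite{Co}.

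Bypasses come from Honda's work on tight contact structures \cite{Ho,HT}. Section~\ref{S:bypass} was suggested by that theory, in particular by Mathews's posets of chord diagrams \cite{Ma}, but uses no contact topology.

\subsection{Further Questions}
We work over $\C$ throughout, and do not address the quantum and modular questions raised in \cite[Section 1.3]{DKM}. Theorem~B reduces the Loewy length of $\cA$ to a problem about longest chains of bypasses, for which we have no closed formula.

\section{Cup Diagrams and Translation Functors}

\subsection{Preliminaries}
Write $V=V_n$ and $\fg=\fp(n)=\fg_{-1}\oplus\fg_0\oplus\fg_1$, with the conventions of \cite[Section 2]{DKM}. Thus $\fg_0=\gl(n)$, $\fg_1\cong S^2E_n$, and $\fg_{-1}\cong\Lambda^2E_n^*$, where $E_n$ is the natural $\gl(n)$-module. Let $\cF_n$ be the category of finite-dimensional $\fg$-modules which are integrable over $GL(n)$. Its objects are graded by the eigenvalues of the identity matrix in $\gl(n)$, and its simple objects are the $L_n(\nu)$.

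Submodules are $\Z_2$-graded. Morphisms, including isomorphisms, may have either parity, so multiplicities and blocks are taken up to parity shift. In particular $V^*\cong V$ by an odd isomorphism. Signs will play no role, since we only ask whether homogeneous maps are zero or invertible.

\subsection{Cup Diagrams}
Let $\cD_k$ be the set of cup diagrams with $k$ cups, up to isotopies which fix the top edge. Taking right ends is a bijection from $\cD_k$ to the $k$-element subsets of $\Z$. Write $d+s$ for the translate of $d$ by $s\in\Z$. The \emph{rainbow} $\rho_k$ has cups $(1-t,t)$ for $1\leq t\leq k$.

If $d\in\cD_n$ has right ends $\nu_i+n+1-i$, put $L(d)=L_n(\nu)$, and let $P(d)$ be its projective cover. The trivial module is $L(\rho_n)$. Set $P(0)=0$.

Let $e_i$ be the Temperley--Lieb diagram with a cup at $(i,i+1)$ on its top edge, a cap at $(i,i+1)$ on its bottom edge, and vertical strands elsewhere. For $d\in\cD_n$, form $e_id$ by stacking $e_i$ on $d$. The result is declared to be $0$ if it contains a closed loop or an arc with both ends on the bottom edge. Otherwise it lies in $\cD_n$. These operators satisfy
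\begin{equation}\label{E:TL}
e_i^2=0,\qquad e_ie_{i\pm1}e_i=e_i,\qquad e_ie_j=e_je_i\quad(|i-j|\geq2).
\end{equation}
Call a cup $(i,i+1)$ \emph{small}, and let $\cD(i)\subset\cD_n$ be the set of diagrams containing it. The map $e_{i\pm1}\colon\cD(i)\to\cD(i\pm1)$ is a bijection with inverse $e_i$. It \emph{slides} the small cup past one neighbouring endpoint and leaves the pattern of the other strands unchanged.

\subsection{Translation Functors}
The tensor Casimir $\Omega\in\fg\otimes\gl(V)$ of \cite[Section 4]{BDE} is an endomorphism of the functor $-\otimes V$ on $\cF_n$. On $V\otimes V$ it is the sum of the graded flip and a map which factors through the trivial module. Its generalized eigenspaces give exact functors $\Theta_i$ with $-\otimes V=\bigoplus_{i\in\Z}\Theta_i$. We use the following results of \cite{BDE}. Our vertex labels exceed theirs by one.
\begin{enumerate}
\item[(T1)] $\Theta_{i+1}$ is left adjoint to $\Theta_i$, and the $\Theta_i$ satisfy the relations \eqref{E:TL} up to natural isomorphism (Section 4, Theorem 4.5.1).
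\item[(T2)] If $i$ is a right end of $d$ and $i+1$ is not, then $\Theta_{i+1}P(d)\cong P(d')$, where $d'$ has the right end $i$ replaced by $i+1$ (Section 7.2).
\item[(T3)] $\Theta_iL(d)=0$ unless $d\in\cD(i)$ (Corollary 8.2.2).
\item[(T4)] $\dim\Hom_\fg(P(b),P(a))\leq1$ for all $a,b$ (Proposition 8.1.1).
\item[(T5)] $P(d-2)$ is the injective hull of $L(d)$ (Section 3.2).
\item[(T6)] The blocks of $\cF_n$ are indexed by the values of $\chi(d)=\sum_x(-1)^x$, where $x$ runs over the right ends of $d$ (Section 9).
\end{enumerate}
Put $F_i=\Theta_{i+1}$. Then $F_i$ is left adjoint to $F_{i-1}=\Theta_i$.

\begin{lemma}\label{L:proj}
For all $i\in\Z$ and $d\in\cD_n$ we have $F_iP(d)\cong P(e_id)$.
\end{lemma}

\begin{proof}
In the situation of (T2) we have $d'=e_id$; call such a step \emph{raising}. If $d\in\cD(i)$, then $d=e_id''$ by a raising step, and both sides vanish by (T1). If $d\in\cD(i\pm1)$, then either $d\mapsto e_id$ is raising, or $d=e_{i\pm1}e_id''$ by two raising steps. In the latter case (T1) gives $F_iP(d)\cong F_iP(d'')\cong P(e_id)$. So the lemma holds for slides.

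Suppose $d\in\cD(j)$ with $|i-j|\geq2$, and let $j'=j\pm1$ be farther from $i$ than $j$ is. If the lemma holds for $i$ and $e_{j'}d$, then
\[
F_iP(d)\cong F_jF_iP(e_{j'}d)\cong P(e_je_ie_{j'}d)=P(e_id).
\]
Thus we may slide small cups away from $i$.

If some cup has an end at $i$ or $i+1$, take a shortest one and slide out the cups inside it, one at a time. It becomes small, and the first paragraph applies. Otherwise $e_id=0$, and we may assume that all cups of $d$ are as far from $i$ as we like. The module $P(d)$ is a quotient of a module induced from the simple $\fg_0$-module whose highest weight $\nu$ corresponds to $d$. Hence the $\fg_0$-highest weights of $P(d)\otimes V$ differ from $\nu$ by amounts bounded in terms of $n$, and $F_iP(d)$ has no composition factor $L(b)$ with $b\in\cD(i)$. By adjunction and (T3) it has no other simple quotient. So it is zero.
\end{proof}

\begin{lemma}\label{L:criterion}
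Let $f\colon P(b)\to P(a)$ be nonzero. If $a\in\cD(i-1)$ or $b\in\cD(i+1)$, then $F_if\neq0$. In particular, sliding a small cup common to $a$ and $b$ takes $f$ to a nonzero map.
\end{lemma}

\begin{proof}
Let $M$ be the image of $f$. By exactness it is enough to show $F_iM\neq0$. If $a\in\cD(i-1)$, then $P(a)\cong F_{i-1}P(e_ia)$, so $\Hom(F_iM,P(e_ia))\cong\Hom(M,P(a))\neq0$. If $b\in\cD(i+1)$, then $P(b)\cong F_{i+1}P(e_ib)$, so $\Hom(P(e_ib),F_iM)\cong\Hom(P(b),M)\neq0$.
\end{proof}

\section{Bypasses and Submodules}\label{S:bypass}

\subsection{The Legs of a Bypass}\label{SS:legs}
Suppose $a\byp b$, and fix drawings as in \eqref{E:bypass}. Of the six pairs of neighbouring points on the disc, $61$ and $34$ are joined inside the disc in $a$, while $23$ and $56$ are joined in $b$. Call the other two pairs, $12$ and $45$, \emph{neutral}. Joining a neutral pair outside the disc makes the two patterns connect the other four points in the same way.

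Follow the strands outward from the six points. None returns to the disc. Otherwise an innermost returning path would join two neighbours, and this would produce a closed loop in $a$ or $b$, or force $a=b$. So we obtain six \emph{legs}, each ending on the top or the bottom edge. The bottom legs are cyclically consecutive, and no two of them are joined inside the disc in $a$ or in $b$. Hence there are at most two bottom legs, and if there are two they form a neutral pair.

Stacking diagrams on top does not affect the disc. Therefore, for any word $w$ in the $e_i$,
\begin{equation}\label{E:stack}
a\byp b,\quad wa\neq0,\quad wb\neq0\qquad\Longrightarrow\qquad wa=wb\ \text{ or }\ wa\byp wb.
\end{equation}

\subsection{Morphisms Between Projectives}

\begin{proposition}\label{P:survive}
If $a\byp b$, then there is a nonzero map $f\colon P(b)\to P(a)$. Moreover, $F_jf\neq0$ whenever $e_ja$ and $e_jb$ are both nonzero.
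\end{proposition}

\begin{proof}
We use induction on the distance between the ends of the leftmost and rightmost top legs.

\emph{Case 1: the top legs end at consecutive integers.} Call $i$ a \emph{gap} if legs end at both $i$ and $i+1$. There are at least three gaps, and among any three consecutive gaps one is neutral. Let $i$ be a neutral gap. Rotating the labels by three if necessary, legs $1$ and $2$ end at $i$ and $i+1$. Either leg $6$ ends at $i-1$, so that $a\in\cD(i-1)$, or leg $3$ ends at $i+2$, so that $b\in\cD(i+1)$. In both cases $e_ia=e_ib\neq0$, and adjunction gives
\[
\Hom(P(b),P(a))\cong\End(P(e_ia))\neq0.
\]
So $f$ exists. By Lemma~\ref{L:criterion} and (T4), $F_if$ is an isomorphism for every neutral gap $i$.

Now let $e_ja$ and $e_jb$ be nonzero. If $j$ is a gap, then it is neutral, since otherwise a loop would appear, and we are done. Suppose $j$ is not a gap. There is a neutral gap $i$ with $|i-j|\geq2$. Indeed, with four top legs the middle gap is neutral, and with five or six there are three consecutive gaps not adjacent to $j$. Again let legs $1,2$ end at $i,i+1$.

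We claim $e_ie_ja\neq0$. The cap of $e_j$ meets at most one leg, so after stacking $e_j$ all six legs still reach the edges of the strip. Joining legs $1$ and $2$ therefore creates no loop in $e_ja$. It creates an arc with both ends on the bottom only if legs $5$ and $6$ now both end there, and this would give $e_jb=0$. The claim follows. Hence $F_jF_if$ is an isomorphism between nonzero modules. Since $F_iF_j\cong F_jF_i$, we get $F_jf\neq0$.

\emph{Case 2: there are vertices between two adjacent top legs.} These vertices are enclosed by the two legs and the disc, so they are the ends of cups common to $a$ and $b$. One of these cups, say $(i,i+1)$, is small. Sliding it past all the top legs on either side gives a bypass $a'\byp b'$ to which the inductive hypothesis applies. Sliding it back and using Lemma~\ref{L:criterion} shows that $f$ exists.

Let $e_ja$ and $e_jb$ be nonzero, so that $j\neq i$. If $j=i\pm1$, apply Lemma~\ref{L:criterion}. Otherwise perform the slides in the direction away from $j$. Let $w$ be the corresponding word and $G$ the corresponding composite of functors. They commute with $e_j$ and $F_j$, respectively. We have $Gf\neq0$. Also $e_ja'=we_ja$ and $e_jb'=we_jb$ are nonzero, because $e_ja,e_jb\in\cD(i)$. By induction $F_jGf\neq0$, and so $F_jf\neq0$.
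\end{proof}

\begin{proposition}\label{P:factor}
If $a\neq b$, then every nonzero map $f\colon P(b)\to P(a)$ factors through some $P(a_1)$ with $a\byp a_1$.
\end{proposition}

\begin{proof}
Choose a cup $(s,t)$ of $b$ which is not a cup of $a$, and such that all cups of $b$ inside it are cups of $a$. We show by induction on $t-s$ that $a_1$ exists and can be chosen to contain $(s,t)$.

If $t=s+1$, then $P(b)\cong F_sP(e_{s+1}b)$. By adjunction $f$ factors through the counit $F_sF_{s-1}P(a)\to P(a)$. So $a_1=e_se_{s-1}a$ is nonzero. It contains $(s,s+1)$, hence differs from $a$. The diagram $e_se_{s-1}$ is the result of applying \eqref{E:bypass} to the vertical strands at $s-1,s,s+1$. Thus $a\byp a_1$.

If $t>s+1$, there is a common small cup $(i,i+1)$ inside $(s,t)$. Slide it to $(N,N+1)$ for some $N>t$. We obtain a nonzero map $f'\colon P(b')\to P(a')$, and the chosen cup becomes $(s,t-2)$. By induction $f'$ factors through $P(a_1')$, where $a'\byp a_1'$ and $a_1'$ contains $(s,t-2)$.

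Put $w=e_ie_{i+1}\cdots e_{N-1}$, so that $wa'=a$ and $wb'=b$. By Lemma~\ref{L:criterion} and (T4), $F_iF_{i+1}\cdots F_{N-1}f'$ is a nonzero multiple of $f$. It factors through $P(a_1)$, where $a_1=wa_1'$, so $a_1\neq0$. The diagram $w$ has strands from $s$ to $s$ and from $t-2$ to $t$. Hence $a_1$ contains $(s,t)$ and differs from $a$. By \eqref{E:stack}, $a\byp a_1$.
\end{proof}

\subsection{Translates of Simple Modules}

\begin{theorem}\label{T:translate}
Let $M=\Theta_{i_r}\cdots\Theta_{i_1}L(d)$ be nonzero.
\begin{enumerate}
\item $M$ is multiplicity free, and $L(a)$ is a composition factor if and only if $e_{i_1}\cdots e_{i_r}a=d$. The top of $M$ is $L(e_{i_r-1}\cdots e_{i_1-1}d)$, its socle is $L(e_{i_r+1}\cdots e_{i_1+1}d)$, and $\End_\fg(M)=\C$.
\item Let $L(a)$ and $L(b)$ be composition factors of $M$. There is a nonzero composite $P(b)\to P(a)\to M$ if and only if there is a chain $a=a_0\byp a_1\byp\cdots\byp a_s=b$, with $s\geq0$, in which every $L(a_t)$ is a composition factor of $M$.
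\end{enumerate}
\end{theorem}

\begin{proof}
Put $G=F_{i_1}\cdots F_{i_r}$. There is an isomorphism $\Hom(P,M)\cong\Hom(GP,L(d))$, natural in $P$. With Lemma~\ref{L:proj} this gives the multiplicities. Apply the exact functor $\Theta_{i_r}\cdots\Theta_{i_1}$ to $P(d)\twoheadrightarrow L(d)\hookrightarrow P(d-2)$. By Lemma~\ref{L:proj} and (T5) this exhibits $M$ as a quotient of an indecomposable projective and a submodule of an indecomposable injective, with the stated labels. A multiplicity-free module with simple top has only scalar endomorphisms. This proves (1).

Suppose $a\byp b$ and both label composition factors, and let $f$ be as in Proposition~\ref{P:survive}. Apply $F_{i_r},\dots,F_{i_1}$ in turn. At every stage both diagrams are nonzero, so by \eqref{E:stack} they are equal or related by a bypass. The map stays nonzero by Proposition~\ref{P:survive} until the diagrams become equal, and from then on it is an isomorphism. Thus $Gf$ is an automorphism of $P(d)$, and composition with $f$ is a bijection $\Hom(P(a),M)\to\Hom(P(b),M)$. Hence any chain gives a nonzero composite.

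Conversely, suppose $a\neq b$ and $P(b)\to P(a)\to M$ is nonzero. By Proposition~\ref{P:factor} it factors as $P(b)\to P(a_1)\to P(a)\to M$ with $a\byp a_1$. Then $L(a_1)$ is a composition factor of $M$. As $a_1\neq a$, the image of $P(a_1)$ in $M$ is properly contained in that of $P(a)$. Induction on the length of this image completes the chain.
\end{proof}

\section{Tensor Powers of the Natural Module}\label{S:tensor}

\subsection{Partitions and Cup Diagrams}
Number the rays of $c\in\cD_k$ from left to right as $r_t(c)$, $t\in\Z$, so that $r_t(c)=t-k$ for $t\ll0$. For a cup diagram $b$, let $c*b$ have the cups of $c$ together with a cup $(r_s(c),r_t(c))$ for each cup $(s,t)$ of $b$. For $d\in\cD_n$, form $\bar c\,d$ by placing the mirror image $\bar c$ on top of $d$ and labelling the upper end of $r_t(c)$ by $t$. As before, this is $0$ if a loop or an arc with both ends on the bottom appears. Otherwise, counting ends shows that $k\leq n$ and $\bar c\,d\in\cD_{n-k}$.

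Given a partition $\lambda$, colour the vertices $\lambda_j+1-j$, $j\geq1$, \emph{black}, and all others \emph{white}. Match white left ends with black right ends as one matches brackets. This gives a cup diagram $c(\lambda)$, with say $k(\lambda)$ cups, in which the black rays lie to the left of the white rays. For $N\gg0$ exactly $N$ black vertices exceed $-N$. It follows that the black rays are the $r_t$ with $t\leq0$, and that $\lambda\mapsto c(\lambda)$ is a bijection from partitions to $\bigsqcup_k\cD_k$.

\begin{lemma}\label{L:word}
Let $(i_1,\dots,i_r)$ be the content sequence of a standard tableau of shape $\lambda$, and put $c=c(\lambda)$ and $k=k(\lambda)$. Then for $d\in\cD_n$,
\[
e_{i_r}\cdots e_{i_1}d=c*(\bar\rho_k\,d),\qquad e_{i_1}\cdots e_{i_r}d=\rho_k*(\bar c\,d).
\]
\end{lemma}

\begin{proof}
It suffices to show that the diagram $e_{i_r}\cdots e_{i_1}$ has no loops, has top half $c$, and has bottom half $\bar\rho_k$. We use induction on $r$. Adding a box of content $i$ changes the colours at $i,i+1$ from black, white to white, black. Stacking $e_i$ joins the strands at these vertices, which are distinct, and creates the cup $(i,i+1)$. If both were rays, they were $r_0$ and $r_1$, and the bottom half becomes $\bar\rho_{k+1}$. Otherwise the bottom half and the number of cups are unchanged. In each case the new cups have white left ends and black right ends, and black rays precede white rays. So the new top half is the diagram of the new partition.
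\end{proof}

\subsection{The Modules $R(\lambda)$}
With the notation of Lemma~\ref{L:word}, define
\[
R(\lambda)=\Theta_{i_r}\cdots\Theta_{i_1}\C.
\]
Any two content sequences of shape $\lambda$ are related by swaps of adjacent entries differing by at least two. So by (T1) the choice of tableau does not matter.

\begin{proposition}\label{P:R}
Put $c=c(\lambda)$ and $k=k(\lambda)$. Then $R(\lambda)\neq0$ if and only if $k\leq n$. In that case its composition factors are the $L(d)$ with $\bar c\,d=\rho_{n-k}$, and its socle is $L(\sigma(\lambda))$, where
\begin{equation}\label{E:sigma}
\sigma(\lambda)=\bigl(c*(\rho_{n-k}-1)\bigr)+1.
\end{equation}
The nonzero modules $R(\lambda)$ are pairwise non-isomorphic.
\end{proposition}

\begin{proof}
By Theorem~\ref{T:translate} and Lemma~\ref{L:word}, $L(d)$ occurs if and only if $\rho_k*(\bar c\,d)=\rho_n$. This means $k\leq n$ and $\bar c\,d=\rho_{n-k}$. If $k\leq n$ such a $d$ exists, because $\bar c$ is a composite of small caps and a cap at $(i,i+1)$ is cancelled by a cup at $(i+1,i+2)$.

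One checks directly that $\bar\rho_1(\rho_j\pm1)=\rho_{j-1}\pm1$ for $j\geq1$. Iterating gives $\bar\rho_k(\rho_n\pm1)=\rho_{n-k}\pm1$. Theorem~\ref{T:translate} and Lemma~\ref{L:word} now give \eqref{E:sigma}, and show that the top has label $(c*(\rho_{n-k}+1))-1$. So $R(\lambda)$ determines the two diagrams $c*(\rho_{n-k}\pm1)$. Their common cups are exactly the cups of $c$, and $c$ determines $\lambda$.
\end{proof}

\subsection{Summands of Schur Functors}
For $R\in\cF_n$ with $\End_\fg(R)=\C$, and $M$ a direct sum of objects of $\cF_n$, define
\[
K_R(M)=\Hom_\fg(R,M)\big/\{f\mid gf=0\text{ for all }g\in\Hom_\fg(M,R)\}.
\]
This is an additive functor of $M$, and its dimension is the multiplicity of $R$ as a direct summand of $M$. Write $S_\lambda$ for the Schur functor attached to $\lambda$.

\begin{lemma}\label{L:schur}
Every indecomposable summand of a tensor power of $V$ is isomorphic to some $R(\lambda)$. If $k(\lambda)\leq n$, then $R(\lambda)$ is a summand of $S_\lambda V$, and is not a summand of $V^{\otimes r}$ for $r<|\lambda|$.
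\end{lemma}

\begin{proof}
Let $y_t\in\End_\fg(V^{\otimes r})$ be given by $\Omega$ acting on $V^{\otimes(t-1)}\otimes V$. The simultaneous generalized eigenspaces of $y_1,\dots,y_r$ are the modules $\Theta_{i_r}\cdots\Theta_{i_1}\C$. By Theorem~\ref{T:translate}, each is zero or has only scalar endomorphisms.

Let $R$ be an indecomposable summand of $V^{\otimes r}$, with $r$ minimal. Maps which factor through $V^{\otimes(r-2)}$ act as zero on $K=K_R(V^{\otimes r})$. Hence $y_t$ acts on $K$ as the Jucys--Murphy element $\sum_{s<t}(s\ t)$ of the symmetric group. Choose a Specht module in $K$, say of shape $\lambda$. Then $K_R(S_\lambda V)\neq0$. The content sequence of any standard tableau of shape $\lambda$ is a joint eigenvalue of the $y_t$ on $K$, so also $K_R(R(\lambda))\neq0$. Thus $R\cong R(\lambda)$, $|\lambda|=r$, and $R$ is a summand of $S_\lambda V$. If we start with $R=R(\kappa)$, then $\lambda=\kappa$ by Proposition~\ref{P:R}. This gives the second assertion.
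\end{proof}

\section{Submodules of the Fock Spaces}

\subsection{The Dual Pair}\label{SS:pair}
Let $\fg'=\fp(m)$. Let $\WC$ be the Weyl--Clifford superalgebra of polynomial differential operators on $\cA$. It is generated by multiplication operators $z_{i,r}$ and derivatives $\partial_{i,r}$, where $1\leq i\leq m$ and $r$ indexes a basis of $V$. The algebra $\fg'$ acts through the Chevalley isomorphism of \cite[Section 4.3]{DKM} followed by the map of \cite[Section 7.4]{DKM}. We need the following results of that paper, found in its Theorem~A and Sections 7.4--7.8.
\begin{enumerate}
\item[(H1)] The images of $U(\fg')$ and $U(\fg)$ in $\WC$ are $\WC^{\fg}$ and $\WC^{\fg'}$, respectively.
\item[(H2)] As a $\gl(m)\oplus\fg$-module, $\cA=S(E_m^*\otimes V_n)\otimes(\det E_m)^{n}$.
\item[(H3)] As a $\fg'\oplus\gl(n)$-module, $\cA\cong S(V_m^*\otimes E_n)\otimes(\det E_n)^{-m}$. This isomorphism identifies $\WC$ with the algebra of polynomial differential operators on $S(V_m^*\otimes E_n)$.
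\end{enumerate}

For $m=p+q$, let $\cA_{p|q}$ be the quotient of $\WC$ by the left ideal generated by the $\partial_{i,r}$ with $i\leq p$ and the $z_{i,r}$ with $i>p$. The adjoint action of $\fg$ descends to $\cA_{p|q}$ and commutes with left multiplication by $\fg'$. As a $\fg$-module,
\begin{equation}\label{E:cauchy}
\cA_{p|q}\cong S(V)^{\otimes p}\otimes S(V^*)^{\otimes q}\cong S(\C^{p|q}\otimes V)\cong\bigoplus_\kappa S_\kappa(\C^{p|q})\otimes S_\kappa V.
\end{equation}
Here $S_\kappa(\C^{p|q})\neq0$ if and only if $\kappa_{p+1}\leq q$; see \cite[Chapters 3 and 5]{CW}.

Call an action of a Lie superalgebra by endomorphisms of a module $M$ \emph{dense} if every endomorphism of $M$ agrees, on any given finite-dimensional subspace, with an element of the enveloping algebra. Let $\cA^\vee$ be the direct sum of the duals of the weight spaces of $\cA$.

\begin{lemma}\label{L:dense}
The action of $\fg'$ on the $\fg$-module $\cA_{p|q}$ is dense. The action of $\fg$ on the $\fg'$-module $\cA^\vee$ is dense.
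\end{lemma}

\begin{proof}
The algebra $\WC$ acts on the polynomial superalgebra $\cA_{p|q}$ as its full algebra of polynomial differential operators. Restriction to the polynomials of degree at most $N$ is a $\fg$-equivariant bijection from the operators of order at most $N$ to $\Hom_\C(\cA_{p|q}^{\leq N},\cA_{p|q})$. So a $\fg$-endomorphism agrees on $\cA_{p|q}^{\leq N}$ with an element of $\WC^\fg$, and (H1) gives the first claim.

By (H3), the same argument shows that $\fg$ acts densely on the $\fg'$-module $\cA$. Write $\cA=\bigoplus_sB_s$ for the grading by polynomial degree in (H3). For the second claim it suffices to treat a $\fg'$-map $\phi\colon B_s^*\to B_t^*$, extended by zero. Choose $u\in U(\fg)$ which agrees with the transpose of $\phi$ in all degrees up to $N+t$. Replacing $u$ by a homogeneous component, we may assume that it has degree $s-t$. The antipode of $u$ then agrees with $\phi$ on $\cA^\vee$ in all degrees up to $N$.
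\end{proof}

\subsection{Multiplicity Spaces}\label{SS:mult}
In this subsection and the next, $M$ is the $\fg$-module $S(\C^{p|q}\otimes V)$ with any dense action of $\fg'$. For $k(\lambda)\leq n$ put $K_\lambda=K_{R(\lambda)}(M)$. This is a $\fg'$-module by functoriality. By Lemma~\ref{L:schur} there is an isomorphism of $\fg$-modules
\begin{equation}\label{E:decomp}
M\cong\bigoplus_\lambda K_\lambda\otimes R(\lambda).
\end{equation}
Any family of linear endomorphisms of the spaces $K_\lambda$ is induced by a $\fg$-endomorphism of $M$. By density, the nonzero $K_\lambda$ are therefore simple, pairwise non-isomorphic, and have only scalar endomorphisms.

\begin{lemma}\label{L:K}
Let $k(\lambda)\leq n$.
\begin{enumerate}
\item If $q=0$, $\gl(m)$ acts as in {\rm(H2)}, and $\lambda_{m+1}=0$, then $K_\lambda\cong L_m(\lambda_1-n,\dots,\lambda_m-n)^*$.
\item In general, $K_\lambda\neq0$ if and only if $\lambda_{p+1}\leq q$.
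\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) the $\fg$-weight spaces of $M$ are finite-dimensional, and hence so is $K_\lambda$. By \eqref{E:cauchy} we have an isomorphism of $\gl(m)$-modules
\[
K_\lambda^*\cong\bigoplus_\kappa S_\kappa E_m\otimes(\det E_m)^{-n}\otimes K_{R(\lambda)}(S_\kappa V)^*.
\]
By Lemma~\ref{L:schur} the term $\kappa=\lambda$ is nonzero, and the terms with $|\kappa|<|\lambda|$ vanish. This identifies the component of lowest degree in the simple module $K_\lambda^*$ and proves (1).

By the PBW theorem, $K_\lambda^*$ is then a quotient of $\Lambda(S^2E_m)\otimes S_\lambda E_m\otimes(\det E_m)^{-n}$. By Pieri's rule only partitions $\kappa\supseteq\lambda$ contribute above. Applying this to $\cA_{m,n}$ with $m$ large shows that $R(\lambda)$ can be a summand of $S_\kappa V$ only if $\kappa\supseteq\lambda$. Now (2) follows from \eqref{E:cauchy} and Lemma~\ref{L:schur}.
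\end{proof}

\subsection{The Poset of Composition Factors}\label{SS:poset}
Let $\cP$ be the set of pairs $(\lambda,d)$ such that $L(d)$ is a composition factor of $R(\lambda)$. Write $(\lambda,d)\succeq(\kappa,b)$ if there is a nonzero composite
\[
P(b)\to P(d)\to R(\lambda)\to R(\kappa).
\]
This relation is transitive because $\dim\Hom(P(b),R(\kappa))\leq1$. It is antisymmetric because the $P(d)$ and $R(\lambda)$ have only scalar endomorphisms. Directly from the definition,
\begin{equation}\label{E:rowcol}
(\lambda,d)\succeq(\kappa,b)\iff(\lambda,d)\succeq(\lambda,b)\succeq(\kappa,b).
\end{equation}
The poset $\cP$ depends only on $n$. Let $\cP_{p|q}$ be the subposet defined by $\lambda_{p+1}\leq q$.

\begin{proposition}\label{P:lattice}
The $\fg'\oplus\fg$-module $M$ is a union of submodules of finite length. Its composition factors are the $K_\lambda\boxtimes L(d)$ with $(\lambda,d)\in\cP_{p|q}$, each occurring once. Taking composition factors identifies its lattice of submodules with the lattice of lower sets of $\cP_{p|q}$.
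\end{proposition}

\begin{proof}
By density, a $\fg$-submodule is $\fg'$-stable if and only if it is stable under $\End_\fg(M)$. In terms of \eqref{E:decomp}, these are the subspaces $N=\bigoplus K_\lambda\otimes N_\lambda$, where the submodules $N_\lambda\subseteq R(\lambda)$ satisfy $f(N_\lambda)\subseteq N_\kappa$ for all $f\colon R(\lambda)\to R(\kappa)$.

As $R(\lambda)$ is multiplicity free, a nonzero map $P(d)\to R(\lambda)$ lands in $N_\lambda$ exactly when $L(d)$ is a composition factor of $N_\lambda$, and $N_\lambda$ is the sum of the images of these maps. So $N$ is determined by $S(N)=\{(\lambda,d)\mid[N_\lambda:L(d)]=1\}$, which is a lower set. Conversely, given a lower set $S$, let $N_\lambda$ be the sum of the images of the maps $P(d)\to R(\lambda)$ with $(\lambda,d)\in S$. The definition of $\succeq$ shows that this gives a submodule $N$ with $S(N)=S$.

Suppose $N'\subset N$ and $S(N)\setminus S(N')=\{(\lambda,d)\}$. Then $N/N'=K_\lambda\otimes L(d)$. A $\fg$-endomorphism of $M$ acts on this quotient through its component from $K_\lambda\otimes R(\lambda)$ to itself, which is its action on $K_\lambda$. Hence $N/N'\cong K_\lambda\boxtimes L(d)$.

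Finally, only finitely many $(\kappa,b)$ lie below a given $(\lambda,d)$. There are finitely many choices for $b$ by \eqref{E:rowcol}. If $\overline{c(\kappa)}\,b\neq0$, then every cup of $c(\kappa)$ has length less than $2n$ and shares an end with a cup of $b$. This leaves finitely many $\kappa$.
\end{proof}

\subsection{Composition Factors and Submodules of $\cA$}

\begin{proof}[Proof of Theorem A]
All coordinates of the $\fg$-weights of $\cA$ are at least $-m$. So if $(\lambda,d)\in\cP_{m|0}$, then $d=d_n(\mu)-m$ for a partition $\mu$, and $K_\lambda\boxtimes L(d)\cong L(\lambda,\mu)$ by Lemma~\ref{L:K}. By Lemma~\ref{L:dense} and Proposition~\ref{P:lattice}, it remains to show that $(\lambda,d_n(\mu)-m)\in\cP$ if and only if $(\lambda,\mu)$ is admissible.

Put $c=c(\lambda)$ and $d=d_n(\mu)-m$, and place $\bar c$ on top of $d$. The arcs in this picture have three kinds of ends: black rays of $c$, white rays of $c$, and rays of $d$. A cup diagram is a rainbow exactly when each of its cups joins a nonpositive vertex to a positive one. So by Proposition~\ref{P:R}, $(\lambda,d)\in\cP$ if and only if every component is an arc with ends of two different kinds.

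Translate the picture by $m$. Every vertex to the left of the wall is now a black ray of $c+m$. Thus a strand which crosses the wall ends immediately afterwards in a black ray, and the remaining strands to the left of the wall are vertical lines. To the right of the wall, $c+m$ agrees with $d_m(\lambda)$, except that its black rays are replaced in $d_m(\lambda)$ by cups which cross the wall. The three kinds of ends therefore correspond to the wall, the top, and the bottom in the definition of admissibility.
\end{proof}

\begin{proof}[Proof of Theorem B]
Identify $\cP_{m|0}$ with the set of admissible pairs. By Proposition~\ref{P:lattice} and \eqref{E:rowcol}, it suffices to describe $\succeq$ when one coordinate is fixed. When $\lambda$ is fixed, Theorem~\ref{T:translate}(2) says that it is generated by moves of the first type.

By (H3), $\cA^\vee\cong S(E_n^*\otimes V_m)\otimes(\det E_n)^m$. By Lemma~\ref{L:dense}, Sections \ref{SS:mult} and \ref{SS:poset} and the proof of Theorem~A apply to $\cA^\vee$ with the roles of $m$ and $n$ exchanged. The composition factor of $\cA^\vee$ labelled by $(\mu,\lambda)$ is then $L(\lambda,\mu)^*$. Taking annihilators is an inclusion-reversing bijection between the submodules of $\cA$ and those of $\cA^\vee$. So $(\lambda,\mu)\succeq(\lambda',\mu)$ for $\cA$ if and only if $(\mu,\lambda')\succeq(\mu,\lambda)$ for $\cA^\vee$. By Theorem~\ref{T:translate}(2) for $\fp(m)$, this relation is generated by moves of the second type.
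\end{proof}

Any two elements of $\cP$ lie in $\cP_{N|0}$ for large $N$. Theorem~B therefore describes the order on all of $\cP$, and makes Proposition~\ref{P:lattice} explicit for every $\cA_{p|q}$.

\section{Indecomposable Summands}

\subsection{Linkage}
Let $\Lambda$ be the set of partitions with $\lambda_{p+1}\leq q$ and $k(\lambda)\leq n$. It is closed under removing boxes. \emph{Linkage} is the equivalence relation on $\Lambda$ generated by $\Hom_\fg(R(\lambda),R(\kappa))\neq0$. Put $\delta_k=(k,k-1,\dots,1)$.

\begin{lemma}\label{L:link}
The partitions $\delta_k$ with $0\leq k\leq\min(m,n)$ represent the linkage classes. The modules $R(\delta_k)$ lie in distinct blocks of $\cF_n$.
\end{lemma}

\begin{proof}
Suppose $\kappa\in\Lambda$ is obtained from $\lambda$ by adding a domino whose first box has content $i$. Then $X=\Theta_iR(\lambda)$ is nonzero. If the domino is horizontal, then $R(\kappa)=\Theta_{i+1}X$, and $\Hom(R(\kappa),R(\lambda))\cong\End(X)\neq0$. If it is vertical, then $R(\kappa)=\Theta_{i-1}X$, and $\Hom(R(\lambda),R(\kappa))\cong\End(X)\neq0$. So every element of $\Lambda$ is linked to its $2$-core, which is some $\delta_k$.

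The diagram $c(\delta_k)$ consists of $k$ small cups filling the interval $[1-k,k]$. Hence $\delta_k\in\Lambda$ if and only if $k\leq p+q$ and $k\leq n$. By \eqref{E:sigma}, the right ends of $\sigma(\delta_k)-1$ are $k,k-2,\dots,2-k$ and $r_0,\dots,r_{n-k-1}$, where $r_t\equiv t+k\pmod2$. Therefore
\[
(-1)^{n+1}\chi(\sigma(\delta_k))=\begin{cases}k,&n-k\text{ even},\\-k-1,&n-k\text{ odd}.\end{cases}
\]
These values are distinct. By (T6) the indecomposable modules $R(\delta_k)$ lie in distinct blocks, so no two of the $\delta_k$ are linked.
\end{proof}

\subsection{The Decomposition}

\begin{proof}[Proof of Theorem C]
Multiplicity one is part of Proposition~\ref{P:lattice}. Let $\cA^{(k)}$ be the sum of the terms of \eqref{E:decomp} for which $\lambda$ has $2$-core $\delta_k$. By Lemmas \ref{L:K} and \ref{L:link}, these spaces, for $0\leq k\leq\min(m,n)$, are the nonzero block components of the $\fg$-module $\cA_{p|q}$. In particular they are $\fg'$-stable.

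By density, an endomorphism $\phi$ of the $\fg'\oplus\fg$-module $\cA_{p|q}$ is central in $\End_\fg(\cA_{p|q})$. So $\phi$ acts by a scalar on each $K_\lambda\otimes R(\lambda)$, and linked partitions give the same scalar. Thus the endomorphism algebra has the projections onto the $\cA^{(k)}$ as a basis. It follows that each $\cA^{(k)}$ is indecomposable and that the decomposition is unique.
\end{proof}

\section{The Howe Correspondence}

\subsection{The Fibres of the Socle Map}\label{SS:fibre}
Fix $d\in\cD_n$ and put $b=d-1$. Let $T$ consist of the interval $\gamma_0=(r_{-1}(b),r_0(b))$ and all cups of $b$ inside it. Nesting makes $T$ a plane tree with root $\gamma_0$ and at most $n+1$ nodes. For $\gamma\in T$ write the path from the root as
\[
\gamma_0,\gamma_1,\dots,\gamma_j=\gamma,\qquad\gamma_s=(x_s,y_s).
\]
Let $\lambda^\gamma$ be the partition whose diagram $c(\lambda^\gamma)$ is obtained from $b$ by replacing each of $\gamma_1,\dots,\gamma_j$ by two rays.

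The cups of $\rho_j-1$ are nested and lie between its rays $r_{-1}$ and $r_0$. So $c*(\rho_j-1)=b$ holds exactly when $c=c(\lambda^\gamma)$ for a node $\gamma$ of depth $j$. By \eqref{E:sigma},
\begin{equation}\label{E:fibre}
\sigma^{-1}(d)=\{\lambda^\gamma\mid\gamma\in T\}.
\end{equation}
The black rays of $c(\lambda^\gamma)$ are the $r_t(b)$ with $t\leq-1$, followed by $x_1,\dots,x_j,y_j$. Hence the black vertices of $\lambda^\gamma$ are obtained from those of $\lambda^{\gamma_0}$ by replacing $y_{s-1}$ with $x_s$ for $1\leq s\leq j$.

\begin{lemma}\label{L:tree}
If $\gamma'$ is the parent of $\gamma$, or a sibling to the right of $\gamma$, then $(\lambda^\gamma,d)\succeq(\lambda^{\gamma'},d)$.
\end{lemma}

\begin{proof}
Take $N\gg0$ and put $D^\gamma=d_N(\lambda^\gamma)-N$. By Theorem~B for $\cA_{N,n}$ it suffices to show $D^{\gamma'}\byp D^\gamma$. We obtain $D^\gamma$ from $c(\lambda^\gamma)$ by joining the black rays greater than $-N$, in increasing order, to $-N,-N-1,\dots$. So for some $u$ independent of $\gamma$, the diagram $D^\gamma$ has cups $(u-s,x_s)$ for $1\leq s\leq j$, has the cup $(u-j-1,y_j)$, and has only rays farther left.

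Put $v=u-j$. The two diagrams differ in exactly three strands:
\[
\begin{array}{c|c|c}
\gamma'&D^{\gamma'}&D^\gamma\\\hline
\text{parent}&\text{ray }v-1,\ (v,y_{j-1}),\ (x_j,y_j)&(v-1,y_j),\ (v,x_j),\ \text{ray }y_{j-1}\\
\text{sibling }(x',y')&(v-1,y'),\ (v,x'),\ (x_j,y_j)&(v-1,y_j),\ (v,x_j),\ (x',y')
\end{array}
\]
In $D^{\gamma'}$ no other strand separates the first listed strand from the second, or the second from the third. So they can be drawn through a disc as in \eqref{E:bypass}, with legs $1,2,3,4$ ending at $v-1,v,x_j,y_j$. The bypass produces $D^\gamma$.
\end{proof}

Call $\gamma\in T$ \emph{allowed} if $(\lambda^\gamma)_{p+1}\leq q$.

\begin{lemma}\label{L:least}
If some node is allowed, then $\{(\lambda^\gamma,d)\mid\gamma\text{ allowed}\}$ has a least element. It is given by the unique allowed node which has neither an allowed parent nor an allowed sibling to its right.
\end{lemma}

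\begin{proof}
Put $z=q-p$. A partition satisfies $\lambda_{p+1}\leq q$ if and only if at most $p$ of its black vertices exceed $z$. Let $p+h$ be the number of such vertices for $\lambda^{\gamma_0}$. The number for $\lambda^\gamma$ is
\[
p+h-\#\{1\leq s\leq j\mid x_s\leq z<y_{s-1}\}.
\]
If $h\leq0$, then every node is allowed, and the root is least by Lemma~\ref{L:tree}.

Let $h\geq1$. The intervals $[x_s,y_{s-1})$ decrease as $s$ grows. So $\gamma$ is allowed if and only if $j\geq h$ and $x_h\leq z<y_{h-1}$. In that case $\gamma_{h-1}$ contains $z$. Nodes of equal depth are disjoint, so $\gamma_{h-1}$ is the same for all allowed $\gamma$. The allowed nodes are therefore the children of $\gamma_{h-1}$ with left end at most $z$, together with all their descendants. From any of them one reaches the rightmost such child by passing to parents and then to a sibling on the right. Now apply Lemma~\ref{L:tree}.
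\end{proof}

\subsection{Existence of the Correspondence}

\begin{proof}[Proof of Theorem D]
We may assume that $L=L(d)$ and $L'=K_\lambda$, since no other simple modules are subquotients of $\cA_{p|q}$.

Evaluation identifies $\Hom_\fg(L(d),\cA_{p|q})\boxtimes L(d)$ with the $L(d)$-isotypic part of the socle of the $\fg$-module $\cA_{p|q}$. The lower set of this submodule is $\{(\kappa,d)\in\cP_{p|q}\mid\sigma(\kappa)=d\}$. By \eqref{E:fibre} and Lemma~\ref{L:least}, it has at most $n+1$ elements and, if nonempty, a least element. This proves the first assertion of (1).

Likewise $K_\lambda\boxtimes\Hom_{\fg'}(K_\lambda,\cA_{p|q})$ is a submodule, all of whose composition factors have first coordinate $\lambda$. By the proof of Proposition~\ref{P:lattice} it equals $K_\lambda\otimes N_\lambda$ with $N_\lambda\subseteq R(\lambda)$. As $R(\lambda)$ has simple socle, this finishes (1), and (2) follows.

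For (3), a simple quotient corresponds to a maximal element $(\lambda,d)$ of $\cP_{p|q}$. Then $L(d)$ is the top of $R(\lambda)$, so $\lambda$ determines $d$. Next, $(\lambda,d)\succeq(\kappa,d)$ means that $L(d)$ is a composition factor of the image of some map $R(\lambda)\to R(\kappa)$. Duality reverses this relation and exchanges tops and socles. By \eqref{E:cauchy} it also exchanges the indecomposable $\fg$-summands of $\cA_{p|q}$ and $\cA_{q|p}$. So Lemma~\ref{L:least} for $\cA_{q|p}$ and $L(d)^*$ shows that the pairs $(\kappa,d)\in\cP_{p|q}$ for which $R(\kappa)$ has top $L(d)$ have a greatest element. Hence $d$ determines $\lambda$.
\end{proof}

\subsection{The Correspondence for $\cA$}
Call a cup diagram $b$ \emph{positive} if the ends of all its cups are positive. In that case let $b^{[s]}$ be the cup diagram whose right ends are those of $b$ together with the $s$ smallest positive rays of $b$.

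\begin{theorem}\label{T:explicit}
Let $\lambda$ and $\mu$ be partitions with at most $m$ and $n$ parts, respectively.
\begin{enumerate}
\item If $m>n$, then $L(\lambda,\mu)$ is a submodule of $\cA_{m,n}$ if and only if
\[
\mu_i\geq n+2-i\quad(1\leq i\leq n)\qquad\text{and}\qquad d_m(\lambda)=(d_n(\mu)-1)^{[m-n]}.
\]
\item If $m\leq n$, then $L(\lambda,\mu)$ is a submodule of $\cA_{m,n}$ if and only if
\[
\lambda_i\geq m-i\quad(1\leq i\leq m)\qquad\text{and}\qquad d_n(\mu)=(d_m(\lambda)+1)^{[n-m]}.
\]
\item $L(\lambda,\mu)$ is a quotient of $\cA_{m,n}$ if and only if $L(\mu,\lambda)$ is a submodule of $\cA_{n,m}$.
\end{enumerate}
\end{theorem}

\begin{proof}
A cup diagram is positive exactly when its $t$-th smallest right end is at least $2t$ for all $t$. So the inequalities in (1) and (2) say that $d_n(\mu)-1$ and $d_m(\lambda)+1$, respectively, are positive.

The module $L(\lambda,\mu)$ is a submodule if and only if $k=k(\lambda)\leq n$, $d_n(\mu)=\sigma(\lambda)+m$, and $\lambda=\lambda^\gamma$ is the least element of its fibre in Lemma~\ref{L:least}. For $q=0$ a node is allowed exactly when all vertices $\leq-m$ are black. In particular $c(\lambda)$ has exactly $m-k$ black rays greater than $-m$.

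If $k=n$, then $\gamma$ is the root and is least. If $k<n$, the last two black rays are $x_j<y_j$, where $j=n-k$. Passing to the parent or to a sibling on the right turns $x_j$ white, and for the parent no other vertex turns white. So $\gamma$ is least if and only if $x_j\leq-m$, that is, $m-k\leq1$. Thus $\lambda$ is least in its fibre if and only if $k=n$ or $k\geq m-1$.

Let $m>n$. The condition is then $k=n$, and \eqref{E:sigma} becomes $d_n(\mu)-1=c(\lambda)+m$. The right ends of $d_m(\lambda)$ are those of $c(\lambda)+m$ together with its $m-n$ positive black rays, which are its smallest positive rays. Conversely, the conditions in (1) imply $c(\lambda)+m=d_n(\mu)-1$. This proves (1).

Let $m\leq n$. The condition is then $k\geq m-1$. It says that at most one cup of $d_m(\lambda)$ crosses the wall, that is, $d_m(\lambda)+1$ is positive. Put $r_t=r_t(c(\lambda))+m$. By \eqref{E:sigma}, the right ends of $d_n(\mu)-1$ are those of $c(\lambda)+m$ together with $r_0,\dots,r_{n-k-1}$. If $k=m$, then $r_0=0$ and $d_m(\lambda)=c(\lambda)+m$. If $k=m-1$, then $d_m(\lambda)$ has the additional cup $(0,r_0)$. In both cases $d_n(\mu)-1$ has the right ends of $d_m(\lambda)$ together with its $n-m$ smallest nonnegative rays. This proves (2).

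Finally, by Theorem~B the map $(\lambda,\mu)\mapsto(\mu,\lambda)$ is an order-reversing bijection between the posets for $\cA_{m,n}$ and $\cA_{n,m}$. This gives (3).
\end{proof}

\begin{example}
For $m=n=1$ we have $\cA=\C[x,\xi]$ with $\xi$ odd, and the odd generators act by $x\partial_\xi$ and $\partial_x\partial_\xi$. A pair of nonnegative integers $(\lambda,\mu)$ is admissible if and only if $|\lambda-\mu|=1$. The vectors $x^s$ and $x^s\xi$ have labels $(s,s+1)$ and $(s+1,s)$. The only bypass moves the cup two steps to the right, so the moves of Theorem~B lead from $x^s\xi$ to $x^{s+1}$ and, if $s\geq1$, to $x^{s-1}$. The socle is $\C[x]$, and the two summands consist of the polynomials of even and of odd total degree.
\end{example}

\begin{example}\label{X:invariants}
For $d=\rho_n$ the tree $T$ is a path with $n+1$ nodes, and $\lambda^{\gamma_0}$ is the rectangle with $n+1$ rows of length $n$. If $m>n$, every node is allowed. By Lemma~\ref{L:tree} the space of invariants $\cA^{\fp(n)}$ is then a uniserial $\fp(m)$-module of length $n+1$.
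\end{example}

\end{document}
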